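\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\XX{{\mathcal X}}
\def\CC{{\mathcal C}}
\def\ab{{\mathrm{ab}}}
\def\Gal{\mathrm{Gal}}
\def\Hom{\mathrm{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The first layer of $p$-class towers]{Class Groups in the First Layer of $p$-class Towers of Imaginary Quadratic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boston, Bush and Hajir defined a measure on Schur $\sigma$-groups which should govern the $p$-class towers of imaginary quadratic fields. They tested it on the class groups of the unramified extensions of degree at most $p$, a list they call the IPAD, by computing fourteen measures for $p=3$ by machine. We determine the distribution of the IPAD and of the capitulation kernels in rank two, for every odd prime $p$. The answer is expressed in terms of Reed--Solomon codes. It settles their conjecture on IPADs beginning $[3,3]$: three of its four parts are true, and we correct the fourth. It also yields unconditional divisibility relations among class numbers. In rank three, we show that the extensions with larger class number than necessary are the rational points of a determinantal scheme, usually of length six.
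\end{abstract}

\maketitle

\section{Introduction}

\subsection{Non-abelian Cohen--Lenstra heuristics}

Fix an odd prime $p$. For an imaginary quadratic field $K$, let $G_K$ be the Galois group of its maximal unramified pro-$p$ extension. The abelianization of $G_K$ is the $p$-class group of $K$, whose distribution was predicted by Cohen and Lenstra \cite{CL}. By work of Shafarevich and of Koch and Venkov \cite{KV}, if this class group has rank $g$, then $G_K$ has a presentation with $g$ generators and $g$ relations, all inverted by complex conjugation. Boston, Bush and Hajir \cite{BBH} conjectured that $G_K$ is distributed as if these relations were chosen at random. The probability of an event in their model is called its \emph{measure}.

\subsection{The first layer of the tower}

The group $G_K$ is seldom computable, so the conjecture is tested on the bottom of the tower. The unramified cyclic extensions $L_\chi/K$ of degree $p$ are indexed by the points $\chi$ of $\PP^{g-1}(\F_p)$. The \emph{IPAD} of $K$ is its $p$-class group, followed by the unordered list of the $p$-class groups of the $L_\chi$. We write $[q_1,\dots,q_n]$ for $\Z/q_1\times\dots\times\Z/q_n$.

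Two further invariants belong to this layer. One is the \emph{capitulation kernel}, the group of ideal classes of $K$ which become principal in $L_\chi$. The other is the $p$-class group $H_\chi$ of the field $L_\chi^+$ fixed by complex conjugation, which has degree $p$ over $\Q$. We put
\[ |H_\chi|=p^{k_\chi}. \]
All of these can be read from $G_K$, and so they make sense for a random presentation.

For $p=3$ and $g=2$, the measures of fourteen IPADs are obtained in \cite[Theorem 4.2]{BBH} from the $p$-group generation algorithm. Four infinite families are then predicted in \cite[Conjecture 4.3]{BBH} from apparent periodicities in the tree of descendants. Our purpose is to replace this search by formulas valid for all $p$.

\subsection{Results}

Put $e=(p-1)/2$. Let $d_i=2i$ for $1\le i<e$, and $d_i=p+1$ for $i\ge e$.

\begin{theorem}\label{main}
Let $g=2$. Choose an integer $n_\chi\ge0$ for each $\chi\in\PP^1(\F_p)$, and let $m_i$ be the number of $\chi$ with $n_\chi\ge i$. The event that $k_\chi>n_\chi$ for all $\chi$ has measure
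\[ \prod_{i\ge1}p^{-2\min(m_i,d_i)}. \]
\end{theorem}

This is a consequence of Theorems \ref{digits} and \ref{structure}, which give the joint distribution of the whole IPAD and of all the capitulation kernels. Their proofs also give the following statement about individual fields, which depends on no conjecture.

\begin{theorem}\label{unconditional}
Let $K$ be an imaginary quadratic field of $p$-class rank $2$, and let $1\le i<e$. If $p^{i+1}$ divides the class numbers of $2i$ of the $p+1$ fields $L_\chi^+$, then it divides all $p+1$ class numbers. Conversely, every family of positive integers $(k_\chi)$ which obeys these restrictions has positive measure.
\end{theorem}

For $p=3$ we obtain the list sought in \cite{BBH}.

\begin{theorem}\label{three}
Let $p=3$. The IPADs beginning $[3,3]$ have the following remaining entries and measures, where $2\le k<l$. There are no others.
\[
\begin{array}{lll}
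 & [3,3,3]\,[3,9]^3 & 128/729\\
 & [3,3,3]^2\,[3,9]^2 & 64/729\\
 & [3,3,3]^3\,[3,9] & 64/729\\
 & [3,9]^4 & 16/729\\
\mathrm{(a)} & [3,9]^3\,[3^k,3^{k+1}] & 512/3^{2k+4}\\
\mathrm{(b)} & [3,3,3]\,[3,9]^2\,[3^k,3^{k+1}] & 512/3^{2k+4}\\
\mathrm{(c)} & [3,3,3]^2\,[3^k,3^{k+1}]^2 & 2048/3^{4k+2}\\
\mathrm{(d)} & [3,3,3]^2\,[3^k,3^{k+1}]\,[3^l,3^{l+1}] & 4096/3^{2k+2l+2}
\end{array}
\]
\end{theorem}

Lines (a), (b) and (c) prove the corresponding parts of \cite[Conjecture 4.3]{BBH}. Part (d) of that conjecture assigns the measure $512/3^{4k+2}$ to the case $l=k+1$, and it is false. The conjectured number is the sum of our line (d) over all $l>k$.

In higher rank we prove the following.

\begin{theorem}\label{higher}
\begin{enumerate}
\item[(i)] For $g\ge2$ the groups $H_\chi$ are pairwise independent. One always has $k_\chi\ge g-1$, and equality has measure $\prod_{j=2}^g(1-p^{-j})$.
\item[(ii)] Let $g=3$ and $p\ge5$. The set $Z=\{\chi:k_\chi>2\}$ always consists of the rational points on an intersection of four plane cubics. If that intersection is finite, then $|Z|\le6$. The event $|Z|=n$ has measure $\pi_n+O(1/p)$, where $\pi_n$ is the proportion of permutations in $S_6$ with exactly $n$ fixed points.
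\end{enumerate}
\end{theorem}

\subsection{Earlier work, and what remains open}

Our results fall short of the main conjecture of \cite{BBH}. We compute measures; we do not prove that they are frequencies, nor that any new group occurs as $G_K$. The main theoretical evidence for that conjecture comes from function fields, through the moments computed by Boston and Wood \cite{BW}.

The study of the first layer goes back to Scholz and Taussky \cite{ST}. For class group $[3,3]$, the possible class groups of the $L_\chi$ and their connection with capitulation were worked out by Mayer \cite{Ma}, using Nebelung's classification of metabelian $3$-groups. What is new in Theorem \ref{three} is the measure of the infinite families. The terms of degree three in the relations of $G_K$ have been studied through Massey products by Ahlqvist and Carlson \cite{AC}. Their distribution for $p=3$ was computed and tested by Ahlqvist and Pink \cite{AP}. These terms correspond to the first of the infinitely many digits in Theorem \ref{digits}.

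Our tools are classical. They are the Fox calculus and the coordinate on the group ring of $\Z/p$ used by Oort and Tate \cite{OT}. The kernel invariance property assumed in parts of \cite{BBH} is not needed.

\subsection{Organization of the paper}

In Section 2 we convert a random relation into a list of random polynomials, and express the first layer in terms of their values. Section 3 treats rank two and contains the proofs of Theorems \ref{main} and \ref{unconditional}. Theorem \ref{three} is proved in Section 4, and Theorem \ref{higher} in Section 5. In Section 6 we check our formulas by recovering, by hand, all fourteen values computed in \cite{BBH}.

\section{Schur $\sigma$-groups}

\subsection{Preliminaries}

Let $F$ be the free pro-$p$ group on $x_1,\dots,x_g$, with Frattini subgroup $\Phi$. Let $\sigma$ be the automorphism inverting each $x_j$, and put
\[ \XX=\{r\in\Phi:\sigma(r)=r^{-1}\}. \]
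We give $\XX$ the image of Haar measure on $\Phi$ under $t\mapsto t^{-1}\sigma(t)$. On each finite $\sigma$-quotient of $\Phi$ the fibres of this map are cosets of the fixed subgroup, so this is the measure of \cite[Section 2.2]{BBH}. The random group is
\[ G=F/\langle r_1,\dots,r_g\rangle, \]
the quotient by the closed normal subgroup generated by independent $r_i\in\XX$. We write $A=G^\ab$. When $A$ is finite, as it is almost surely, $G$ is a \emph{Schur $\sigma$-group}. Every $G_K$ of rank $g$ has such a presentation, with $\sigma$ inducing complex conjugation \cite{KV}.

Let $C=\langle c\rangle$ have order $p$. A non-zero vector $\chi\in\F_p^g$ defines a surjection $G\to C$ by $x_j\mapsto c^{\chi_j}$, and we call its kernel $N_\chi$. If $G=G_K$, class field theory identifies $N_\chi^\ab$ with the $p$-class group of $L_\chi$. It identifies the capitulation kernel with the kernel of the transfer $A\to N_\chi^\ab$. As $p$ is odd, $H_\chi$ is the part of $N_\chi^\ab$ fixed by $\sigma$. For general $G$ we take these descriptions as definitions.

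We next fix coordinates on $S=\Z_p[C]$. Let $\zeta$ be a primitive $p$-th root of unity and put $\OO=\Z_p[\zeta]$. Choose the uniformizer $\varpi$ with
\[ \varpi^{p-1}=-p,\qquad \zeta\equiv1+\varpi \pmod{\varpi^2}. \]
Write $[\lambda]\in\Z_p$ for the Teichm\"uller lift of $\lambda\in\F_p$, and likewise for vectors. The automorphism $\zeta\mapsto\zeta^\lambda$ multiplies $\varpi$ by $[\lambda]$. The real subring of $\OO$ is $\OO^+=\Z_p[\varpi^2]$.

The map $c\mapsto(1,\zeta)$ identifies $S$ with the pairs in $\Z_p\times\OO$ whose entries agree modulo $\varpi$. Put
\[ T=(0,\varpi),\qquad \nu=(p,0),\qquad \epsilon=\bigl(1,(\zeta-1)/\varpi\bigr). \]
Then $S=\Z_p[T]/(T^p+pT)$, and $\nu=T^{p-1}+p$ is the norm element. The element $\epsilon$ is a unit, and $c-1=\epsilon T$. We identify $TS$ with $\varpi\OO$. For every $\lambda\in\F_p$, the endomorphism $c\mapsto c^\lambda$ sends $T$ to $[\lambda]T$. Let a bar denote the involution $c\mapsto c^{-1}$. Then $\bar T=-T$ and $\bar\epsilon=c^{-1}\epsilon$.

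Taking one copy of $S$ for each generator gives
\[ R=\Z_p[F/\Phi]=\Z_p[X_1,\dots,X_g]/(X_j^p+pX_j), \]
with elements $X_j,\nu_j,\epsilon_j$ corresponding to $T,\nu,\epsilon$. We call $f\in R$ \emph{even} if $\bar f=f$ and \emph{odd} if $\bar f=-f$. Its \emph{value} $f(\chi)\in\OO$ is obtained by setting $X_j=[\chi_j]\varpi$.

\subsection{Relations as random polynomials}

We use the following form of the Fox calculus (see \cite[Section V.6]{NSW}). If $N$ is open and normal in $F$, the derivatives $\partial_j=\partial/\partial x_j$ give an isomorphism of $\Z_p[F/N]$-modules
\begin{equation}\label{fox}
N^\ab\cong\Bigl\{D\in\Z_p[F/N]^g:\sum_jD_j(x_j-1)=0\Bigr\}.
\end{equation}
Under it, the transfer from $F^\ab=\Z_p^g$ is multiplication by the norm element.

For $r\in\Phi$ put $U(r)=(\epsilon_j\partial_jr)_j\in R^g$. Define $a(r)\in\Z_p^g$ by letting $p\,a(r)$ be the image of $r$ in $F^\ab$; this image is the augmentation of $U(r)$. Let $\mathbf e_1,\dots,\mathbf e_g$ be the standard basis.

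\begin{theorem}\label{model}
For every $r\in\XX$ there are odd elements $f_{jl}\in R$ such that, with $a=a(r)$,
\begin{equation}\label{poly}
U(r)=\sum_ja_j\nu_j\mathbf e_j+\sum_{j<l}f_{jl}\,(X_l\mathbf e_j-X_j\mathbf e_l).
\end{equation}
For random $r$, the vector $U(r)$ is distributed as the right side is when the $a_j\in\Z_p$ and the odd elements $f_{jl}$ are independent and Haar distributed.
\end{theorem}

\begin{proof}
By \eqref{fox}, the map $U$ identifies $\Phi^\ab$ with
\[ M=\Bigl\{U\in R^g:\sum_jU_jX_j=0\Bigr\}. \]
The chain rule gives $\partial_j(\sigma r)=-x_j^{-1}\,\overline{\partial_jr}$ in $R$. Since $\bar\epsilon_j=x_j^{-1}\epsilon_j$, it follows that
\begin{equation}\label{sigma}
U(\sigma r)=-\overline{U(r)}.
\end{equation}
Thus $U(r)$ is even for $r\in\XX$. Moreover $U(t^{-1}\sigma t)=-U(t)-\overline{U(t)}$, and this is a surjective homomorphism from $\Phi$ to the even part of $M$. So $U(r)$ is Haar distributed on that even part.

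The $R$-module $\Phi^\ab$ is generated by the $x_j^p$ and the $[x_j,x_l]$. Their images in $M$ are $\nu_j\mathbf e_j$ and unit multiples of $X_l\mathbf e_j-X_j\mathbf e_l$. We have $X_j\nu_j=0$, and hence
\[ X_l\nu_j\mathbf e_j=\nu_j(X_l\mathbf e_j-X_j\mathbf e_l). \]
So every element of $M$ has the form \eqref{poly} with $a_j\in\Z_p$ and $f_{jl}\in R$. On taking even parts, we see that \eqref{poly} with odd $f_{jl}$ is a surjective homomorphism onto the even part of $M$. Such a map preserves Haar measure. Its augmentation is $pa$, so $a=a(r)$.
\end{proof}

\subsection{Subgroups of index $p$}

Write $U(r;\chi)\in\OO^g$ for the value of $U(r)$ at $\chi$, and put
\[ W_\chi=\{w\in\Z_p^g:w\cdot[\chi]=0\}. \]
This is a direct summand of rank $g-1$. For $r\in\XX$ the vector $U(r;\chi)$ is orthogonal to $[\chi]$, and by \eqref{poly} it lies in $\varpi^2\OO^+W_\chi$.

\begin{lemma}\label{layer}
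The group $N_\chi^\ab$ is the quotient of $\nu\Z_p^g+SW_\chi\subset S^g$ by the $S$-submodule generated by the vectors
\[ \nu\,a(r_i)+U(r_i;\chi),\qquad 1\le i\le g. \]
The transfer is induced by $v\mapsto\nu v$. Furthermore
\[ H_\chi\cong\OO^+W_\chi\Big/\sum_i\OO^+U(r_i;\chi), \]
and if $A$ is finite then $|N_\chi^\ab|=|A|\,|H_\chi|^2/p$.
\end{lemma}

\begin{proof}
The character $\chi$ induces a map $R\to S$ with $X_j\mapsto[\chi_j]T$. Apply \eqref{fox} to the preimage of $N_\chi$ in $F$, and rescale the coordinates by the images of the $\epsilon_j$. The abelianization of this preimage becomes the set of $V\in S^g$ with $T(V\cdot[\chi])=0$. The annihilator of $T$ is $\nu\Z_p$, so this set is $\nu\Z_p^g+SW_\chi$. The image of $r_i$ has components $p\,a(r_i)$ and $U(r_i;\chi)$ in $\Z_p^g\times\OO^g$. This proves the first two assertions.

As in \eqref{sigma}, $\sigma$ acts by $V\mapsto-\bar V$, so $H_\chi$ is the odd part of the quotient. The odd part of $\nu\Z_p^g+SW_\chi$ is $\varpi\OO^+W_\chi$. The relations are even, so the odd part of the submodule they generate is $\sum_i\varpi\OO^+U(r_i;\chi)$. Dividing by $\varpi$ gives the formula for $H_\chi$.

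The augmentation maps $\nu\Z_p^g+SW_\chi$ onto a subgroup of index $p$ in $\Z_p^g$, with kernel $\varpi\OO W_\chi$. If $A$ is finite, the $a(r_i)$ are linearly independent. The submodule of relations then meets the kernel in $\sum_i\varpi\OO\,U(r_i;\chi)$. Hence $N_\chi^\ab$ has a subgroup isomorphic to $H_\chi\otimes_{\OO^+}\OO$, with quotient of order $|A|/p$.
\end{proof}

\section{Measures in rank two}

\subsection{The digits of a relation}

Let $g=2$ and write $X,Y$ for $X_1,X_2$. We represent the points $\chi=(\lambda,\mu)$ of the projective line by the set
\[ P=\{(\lambda,1):\lambda\in\F_p\}\cup\{(1,0)\}. \]
The line $W_\chi$ is spanned by $w_\chi=([\mu],-[\lambda])$.

\begin{definition}
For $r\in\XX$ and $\chi\in P$ write
\[ U(r;\chi)=\theta(r;\chi)\,w_\chi,\qquad \theta(r;\chi)=\sum_{i\ge1}[t_i(r;\chi)]\,\varpi^{2i}. \]
We call the function $t_i(r)\in\F_p^P$ the \emph{$i$-th digit} of $r$.
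\end{definition}

For $1\le i\le e$ let $\CC_i\subset\F_p^P$ be the space of functions given by binary forms of degree $2i-1$. This is a Reed--Solomon code of dimension $2i$. By interpolation, its restriction to any $m$ points of $P$ has dimension $\min(m,2i)$.

\begin{theorem}\label{digits}
Every $r\in\XX$ satisfies $t_i(r)\in\CC_i$ for $i<e$, and
\begin{equation}\label{constraint}
\sum_{\chi\in P}t_e(r;\chi)\,w_\chi\equiv-a(r)\pmod p.
\end{equation}
For random $r$, the sequence $(a,t_1,t_2,\dots)$ is Haar distributed on the subgroup of $\Z_p^2\times\prod_i\F_p^P$ defined by these conditions. In particular the digits are independent, with $t_i$ uniform on $\CC_i$ for $i<e$ and uniform on $\F_p^P$ for $i\ge e$.
\end{theorem}

\begin{proof}
By Theorem \ref{model},
\[ U=(a_1\nu_1,\,a_2\nu_2)+f\cdot(Y,-X),\qquad f=\sum_jf_j. \]
Here $j$ runs over the odd integers from $1$ to $2p-3$, and $f_j$ is a form of degree $j$ in which all exponents are at most $p-1$. For random $r$ we may take the $a_j$ and all the coefficients to be independent and Haar distributed.

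The value of $\nu_1$ is $p=-\varpi^{2e}$ at $(0,1)$, where $w_\chi=(1,0)$, and is zero on the rest of $P$. The value of $\nu_2$ is $p$ at $(1,0)$, where $w_\chi=(0,-1)$, and is zero on the rest of $P$. Write $\theta=\sum_{i=1}^e\theta_i\varpi^{2i}$ with $\theta_i\in\Z_p^P$. Then
\[ \theta_i(\chi)=f_{2i-1}([\chi])-p\,f_{2i+p-2}([\chi]) \]
for $i<e$. For $i=e$ one adds $-a_1\delta_{(0,1)}+a_2\delta_{(1,0)}$, where $\delta$ denotes an indicator function. Different values of $i$ involve disjoint sets of coefficients.

The monomials of $f_{2i-1}$ have $X$-degrees $0,\dots,2i-1$, and those of $f_{2i+p-2}$ have $X$-degrees $2i-1,\dots,p-1$. We claim that these $p+1$ monomials form a basis of $\F_p^P$. At the points $(\lambda,1)$ they give all the functions $\lambda^0,\dots,\lambda^{p-1}$. Also $X^{2i-1}-X^{2i-1}Y^{p-1}$ gives $\delta_{(1,0)}$. So they span, which proves the claim. Their values at the points $[\chi]$ therefore form a basis of $\Z_p^P$.

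It follows that $f_{2i-1}-pf_{2i+p-2}$ ranges over exactly the vectors of $\Z_p^P$ whose reduction lies in $\CC_i$, and that it is Haar distributed on this lattice.

It remains to account for the extra term when $i=e$. Consider the surjection
\[ s:\F_p^P\to\F_p^2,\qquad s(t)=\sum_\chi t(\chi)\,w_\chi. \]
Each monomial $\lambda^m\mu^{p-1-m}$ has sum zero over $P$. Indeed $\sum_\lambda\lambda^m=0$ for $m<p-1$, while for $m=p-1$ the sum $-1$ is cancelled by the point $(1,0)$. Thus $\CC_e\subset\ker s$, and equality holds because both have dimension $p-1$. Finally
\[ s(-a_1\delta_{(0,1)}+a_2\delta_{(1,0)})=-a. \]
So $(a,\theta_e)$ is Haar distributed on the pairs with $s(\theta_e)\equiv-a\pmod p$. The theorem follows from the expansion $\theta_i=\sum_{m\ge0}[t_{i+me}](-p)^m$.
\end{proof}

\subsection{Class numbers}

By Lemma \ref{layer}, we have $H_\chi\cong\OO^+/(\theta(r_1;\chi),\theta(r_2;\chi))$. Therefore
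\begin{equation}\label{k}
k_\chi=\min\bigl\{i:\bigl(t_i(r_1;\chi),t_i(r_2;\chi)\bigr)\ne(0,0)\bigr\}.
\end{equation}
This number is finite almost surely, and it is finite for every field.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{k}, the event says that for each $i$ both $t_i(r_1)$ and $t_i(r_2)$ vanish on a given set of $m_i$ points. By Theorem \ref{digits} these conditions are independent, and each has probability $p^{-\min(m_i,d_i)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unconditional}]
Choose a presentation of $G_K$ with $r_1,r_2\in\XX$. Suppose that $k_\chi>i$ at $2i$ points. For $j\le i$ the digits $t_j(r_1)$ and $t_j(r_2)$ are then forms of degree at most $2i-1$ with $2i$ zeros. They vanish identically, so $k_\chi>i$ everywhere.

Conversely, let $(k_\chi)$ obey the restrictions, and put $Z_i=\{\chi:k_\chi>i\}$. It suffices to find, for each $i\le\max k_\chi$, a permitted pair of digits whose common zero set is $Z_i$. This is clear if $i\ge e$ or $Z_i=P$. Otherwise $m=2i-1-|Z_i|$ is non-negative. Let $h$ be a product of $|Z_i|$ linear forms with zero set $Z_i$, and take the pair $h\lambda^m,\ h\mu^m$.
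\end{proof}

\begin{remark}
For $p\ge5$, the digit $t_1(r)$ is the linear part of $f$ modulo $p$. It records the class of $r$ in the third graded piece of the Zassenhaus filtration. So the number of $\chi$ with $k_\chi\ge2$ is $0$, $1$ or $p+1$ according as the relations span a space of dimension $2$, $1$ or $0$ there. In the first case the tower of $K$ is finite, by Luo \cite{Luo}, who builds on Pink \cite{Pi}. In the last it is infinite, by \cite{KV}.
\end{remark}

\subsection{Class groups and capitulation}

Assume that $A$ and the $k_\chi$ are finite. We have
\[ A=\Z_p^2/\langle p\,a(r_1),\,p\,a(r_2)\rangle, \]
so $a(r_1)$ and $a(r_2)$ form a basis of $A[p]$. Define a non-zero linear form $\tau_\chi$ on $A[p]$ by
\[ \tau_\chi(a(r_j))=t_{k_\chi}(r_j;\chi),\qquad j=1,2. \]
We also write $w_\chi$ for the image of $w_\chi$ in $A$.

\begin{theorem}\label{structure}
Put $k=k_\chi$. The abelian group $N_\chi^\ab$ is obtained from $A\oplus S/T^{2k+1}S$ by imposing the relations
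\[ w_\chi=\nu,\qquad v=-\tau_\chi(v)\,T^{2k}\quad\text{for all }v\in A[p]. \]
The capitulation kernel is $\ker\tau_\chi$.
\end{theorem}

\begin{proof}
Write $w=w_\chi$. The map $(v,y)\mapsto\nu v+yw$ identifies the module $\nu\Z_p^2+Sw$ of Lemma \ref{layer} with $(\Z_p^2\oplus S)/\Z_p(w,-\nu)$.

The multiples of the two relations by elements of $TS$ generate $T^{2k+1}Sw$. Modulo this, the submodule of relations is spanned over $\Z_p$ by the two vectors
\[ \nu\,a(r_j)+t_k(r_j;\chi)\,T^{2k}w. \]
Since $pT^{2k}\in T^{2k+1}S$, the submodule contains $p\nu\,a(r_j)$. We may therefore replace $\Z_p^2$ by $A$, and we obtain the stated presentation.

Now compare components in $\Z_p^2\times\OO^2$. The vector $\nu v$ lies in the submodule of relations exactly when $v=\sum_jb_j\,a(r_j)$ with $\sum_jb_j\,t_k(r_j;\chi)=0$ in $\F_p$. This says that the class of $v$ lies in $\ker\tau_\chi$.
\end{proof}

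An IPAD determines $A$ and, by Lemma \ref{layer}, the list of the $k_\chi$. Theorems \ref{digits} and \ref{structure} thus give its measure as a count of finitely many codewords.

\begin{example}
Let $p\ge5$ and $A=[p,p]$, an event of measure $(1-p^{-1})(1-p^{-2})$. Given $a(r_1)$ and $a(r_2)$, we have $t_1(r_j;\chi)=(B\chi)\cdot a(r_j)$ for a uniformly distributed matrix $B\in M_2(\F_p)$. All the $k_\chi$ equal $1$ exactly when $B$ is invertible. In that case
\[ N_\chi^\ab\cong S/(T^3,\ p+\tau_\chi(w_\chi)T^2). \]
This is $[p,p,p]$ if $\chi$ is an eigenvector of $B$, and $[p,p^2]$ otherwise. Hence the IPAD $\bigl[[p,p];[p,p,p]^n[p,p^2]^{p+1-n}\bigr]$ has measure $(1-p^{-1})(1-p^{-2})p^{-4}E_n$, where $E_n$ counts the invertible matrices with $n$ eigenlines:
\[
\begin{array}{ll}
E_0=\tfrac12p^2(p-1)^2,\qquad & E_1=(p-1)(p^2-1),\\[2pt]
E_2=\tfrac12p(p-2)(p^2-1),\qquad & E_{p+1}=p-1.
\end{array}
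\]
\end{example}

\section{Index-$3$ abelianization data}

\subsection{A description for every class group of rank two}

Let $p=3$, so that $e=1$. Define $\varphi_\chi\in\Hom(A[3],\F_3)$ by $\varphi_\chi(a(r_j))=t_1(r_j;\chi)$. Condition on $a(r_1)$ and $a(r_2)$. Theorem \ref{digits} then says the following.

\begin{enumerate}
\item The four forms $\varphi_\chi$ are uniformly distributed among the $81$ solutions of
\begin{equation}\label{eq81}
\sum_\chi\varphi_\chi(v)\,w_\chi=-v\quad\text{in }A/3A,\qquad\text{for all }v\in A[3].
\end{equation}
\item If $\varphi_\chi\ne0$, then $k_\chi=1$ and $\tau_\chi=\varphi_\chi$.
\item If $\varphi_\chi=0$, then $k_\chi$ takes the value $k\ge2$ with probability $8/9^{k-1}$, and $\tau_\chi$ is uniform among the eight non-zero forms. All these choices are independent.
\end{enumerate}

\begin{lemma}\label{entry}
Write $k,\tau,w$ for $k_\chi,\tau_\chi,w_\chi$, and choose $b\in A[3]$ with $\tau(b)=-1$. Then $N_\chi^\ab\cong\Z/3^k\times B_\chi$, where $B_\chi$ is obtained by adjoining to $A/\ker\tau$ an element $y$ with
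\[ 3^ky=3^{k-1}w+(-1)^kb. \]
In particular, suppose that $A=[3,3]$. Then $N_\chi^\ab$ is $[3,3,3]$ if $\varphi_\chi(w_\chi)=-1$, and it is $[3^k,3^{k+1}]$ otherwise.
\end{lemma}

\begin{proof}
We use Theorem \ref{structure} and the relation $T^3=-3T$. The group $S/T^{2k+1}S$ is the direct sum of a copy of $\Z_3$ generated by $y=1$ and two cyclic groups of order $3^k$, generated by $T$ and $T^2$. The generator $T$ appears in no relation. The relations are
\[ T^2=w-3y,\qquad v=-\tau(v)(-3)^{k-1}T^2. \]
The second family says that $\ker\tau$ is killed and that $b=(-3)^{k-1}T^2$. This already implies $3^kT^2=0$. Eliminating $T^2$ gives the first assertion.

If $A=[3,3]$, then $A/\ker\tau$ has order $3$ and is generated by $b$. So $B_\chi$ is cyclic of order $3^{k+1}$ unless $3^{k-1}w+(-1)^kb$ vanishes in $A/\ker\tau$. That happens exactly when $k=1$ and $\tau(w)=-1$, and then $B_\chi=[3,3]$.
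\end{proof}

\subsection{IPADs beginning $[3,3]$}

\begin{proof}[Proof of Theorem \ref{three}]
We have $A=[3,3]$ when $a(r_1)$ and $a(r_2)$ are independent modulo $3$, which has measure $16/27$. Each solution of \eqref{eq81} therefore carries measure $16/2187$.

Equation \eqref{eq81} now reads $\sum_\chi\varphi_\chi\otimes w_\chi=-\mathrm{id}_A$. Put $\gamma_\chi=\varphi_\chi(w_\chi)$. Taking traces gives $\sum_\chi\gamma_\chi=1$ in $\F_3$, which allows $27$ vectors $\gamma$.

Two solutions with the same $\gamma$ differ by a family $(s_\chi\chi)$ with $\sum s_\chi\,\chi\otimes w_\chi=0$. The four endomorphisms $\chi\otimes w_\chi$ have trace zero. Any three of them are independent, because the squares of three non-proportional linear forms are independent. So the possible vectors $(s_\chi)$ form a line, spanned by a vector with no zero entry. There are $81$ solutions in all, so each of the $27$ vectors $\gamma$ comes from three solutions. If $\gamma_\chi=0$, then $\varphi_\chi$ is a multiple of $\chi$, and it vanishes for exactly one of these three.

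Suppose that two of the $\varphi_\chi$ vanish. The other two must then be the negatives of the basis dual to the corresponding $w_\chi$, and this choice is a solution. So a double vanishing occurs exactly when $\gamma$ is a permutation of $(-1,-1,0,0)$. A triple vanishing never occurs.

We can now list the solutions. In the table, $\gamma$ is given up to order, and the last three columns count the solutions by the number of $\varphi_\chi$ which vanish.
\[
\begin{array}{c|c|ccc}
\gamma & \text{orderings} & \text{none} & \text{one} & \text{two}\\ \hline
(1,1,1,1) & 1 & 3 & 0 & 0\\
(1,0,0,0) & 4 & 0 & 12 & 0\\
(-1,1,1,0) & 12 & 24 & 12 & 0\\
(-1,-1,0,0) & 6 & 12 & 0 & 6\\
(-1,-1,-1,1) & 4 & 12 & 0 & 0
\end{array}
\]
By Lemma \ref{entry}, the number of entries $[3,3,3]$ is the number of coordinates of $\gamma$ equal to $-1$. The column ``none'' gives the first four lines of the theorem. The column ``one'' gives (a) and (b), each with measure
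\[ 12\cdot\frac{16}{2187}\cdot\frac{8}{9^{k-1}}=\frac{512}{3^{2k+4}}. \]
In the column ``two'', an ordered pair of exponents $(k,l)$ has measure
\[ 6\cdot\frac{16}{2187}\cdot\frac{8}{9^{k-1}}\cdot\frac{8}{9^{l-1}}=\frac{2048}{3^{2k+2l+2}}. \]
For $k=l$ this is (c). For $k<l$ the two orders give the same IPAD, and we obtain (d).
\end{proof}

\section{Higher rank}

\begin{proof}[Proof of Theorem \ref{higher}]
(i) Let $\chi$ and $\chi'$ be non-proportional. Choose a linear form $\ell$ in the $X_j$, with coefficients in $\Z_p$, whose values are $\ell(\chi)=\varpi$ and $\ell(\chi')=0$. In \eqref{poly} take one $f_{jl}$ to be $\ell$ times a polynomial in $\ell^2$, and take all other terms to be zero. The value at $\chi'$ is then zero. The value at $\chi$ is an arbitrary element of
\[ \varpi^2\OO^+\bigl([\chi_l]\mathbf e_j-[\chi_j]\mathbf e_l\bigr). \]
The vectors in parentheses span $W_\chi$. By symmetry, evaluation at $\chi$ and $\chi'$ maps onto
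\[ \varpi^2\OO^+W_\chi\times\varpi^2\OO^+W_{\chi'}. \]
Hence $U(r;\chi)$ and $U(r;\chi')$ are independent and Haar distributed. By Lemma \ref{layer}, $H_\chi$ and $H_{\chi'}$ are independent.

Each is the cokernel of $\varpi^2$ times a $(g-1)\times g$ matrix over $\OO^+$, and this matrix is Haar distributed. So $k_\chi\ge g-1$, with equality exactly when the matrix has rank $g-1$ over the residue field $\F_p$. This has the stated probability.

(ii) For $p\ge5$ the values of the $\nu_j$ lie in $\varpi^4\OO^+$. Let $B_i\chi$ be the linear part, modulo $p$, of the vector $(f_{23},-f_{13},f_{12})$ belonging to $r_i$. Then \eqref{poly} gives
\[ \varpi^{-2}U(r_i;\chi)\equiv\chi\times B_i\chi\pmod{\varpi^2}, \]
where $\times$ is the vector product. For random relations the $B_i\in M_3(\F_p)$ may be taken independent and uniform. Thus $k_\chi>2$ exactly when the $3\times4$ matrix of linear forms
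\begin{equation}\label{matrix}
(\chi,\ B_1\chi,\ B_2\chi,\ B_3\chi)
\end{equation}
has rank at most $2$. Its maximal minors are the four cubics.

Let $\Sigma$ be the homogeneous coordinate ring of $\PP^2$ over $\F_p$. We use the Hilbert--Burch theorem \cite[Chapter 3]{E}. If the maximal minors of a $3\times4$ matrix of linear forms define a finite scheme, then the matrix gives a resolution
\[ 0\to\Sigma(-4)^3\to\Sigma(-3)^4\to I\to0 \]
of the ideal $I$ of that scheme, which therefore has length $6$. Conversely, an ideal of codimension two with such a resolution is generated by the minors of the matrix. The first of these facts gives $|Z|\le6$ in the finite case.

Now consider a uniformly random matrix $(B_0\chi,\dots,B_3\chi)$. With probability $1-O(1/p)$ the matrix $B_0$ is invertible, and multiplying by $B_0^{-1}$ produces the distribution \eqref{matrix}. So it suffices to treat the uniform distribution on all $p^{36}$ matrices.

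Let $\Gamma$ be a Galois-stable set of six geometric points lying on no conic. Its Hilbert function is $1,3,6,6,\dots$. Over $\bar\F_p$, the quotient of its coordinate ring by a general linear form is then $\bar\F_p[x,y]/(x,y)^3$. Hence the ideal of $\Gamma$ has a resolution of the above shape. Minimal resolutions are unique up to isomorphism, so the matrices defining $\Gamma$ form one orbit under $\mathrm{GL}_3(\F_p)\times\mathrm{GL}_4(\F_p)$. An element of the stabilizer is determined by the graded automorphism of $I$ which it induces, and that is a scalar. So the orbit has size
\[ \frac{|\mathrm{GL}_3(\F_p)|\,|\mathrm{GL}_4(\F_p)|}{p-1}=p^{24}\bigl(1+O(1/p)\bigr). \]

For $j\le6$ the plane has $(p^{2j}/j)(1+O(1/p))$ closed points of degree $j$. Fix a cycle type, and let $\delta$ be the proportion of elements of $S_6$ having that type. There are then $p^{12}(\delta+O(1/p))$ sets of six points on which Frobenius acts with that type. Only $O(p^{11})$ of them lie on a conic, since the conic can be chosen over $\F_p$, and each of the $O(p^5)$ conics contains $O(p^6)$ such sets.

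So a proportion $\delta+O(1/p)$ of all matrices define a set $\Gamma$ of the given type. The numbers $\delta$ sum to $1$, so the remaining matrices have proportion $O(1/p)$. Finally, the rational points of $\Gamma$ are the fixed points of Frobenius.
\end{proof}

\section{Computations}

We compare Section 4 with the machine computation in \cite[Theorem 4.2]{BBH}, keeping the numbering of its lines. Lines (1), (3), (4) and (10) are the first four cases of Theorem \ref{three}. Lines (5), (6) and (8) are (a), (b) and (c) with $k=2$.

The other seven lines have $A=[3,3^n]$ with $n=2$ or $3$. For $n\ge2$ this group has measure $64/3^{n+3}$. Choose a basis $u,v$ of $A$ of orders $3$ and $3^n$, and put $z=3^{n-1}v$. Let $u^*$ be the form on $A[3]$ with $u^*(u)=1$ and $u^*(z)=0$.

Neither \eqref{eq81} nor the isomorphism type in Lemma \ref{entry} changes if we alter $w_\chi$ by an element of $3A$. The same holds if we change the sign of $w_\chi$ together with those of $\varphi_\chi$ and $\tau_\chi$. So we may take the four elements $w_\chi$ to be $v+ju$, for $j\in\F_3$, and $u$. The solutions of \eqref{eq81} are then
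\[ \varphi_j=\alpha+j\beta,\qquad\varphi_\infty=\beta-u^*, \]
with $\alpha$ and $\beta$ arbitrary forms. Lemma \ref{entry} gives the following entries.
\begin{itemize}
\item For $k=1$ and $w=v+ju$, the entry is $[3,3^{n+1}]$ if $\tau(z)\ne0$, and $[3,3,3^n]$ otherwise.
\item For $k=1$ and $w=u$, it is $[3,3,3,3^{n-1}]$ if $\tau=-u^*$, and $[3,3,3^n]$ otherwise.
\item For $k=n=2$, it is $[9,9,9]$ if $w=v+ju$ and $\tau(z)=1$, and $[3,9,27]$ otherwise.
\end{itemize}

There are $54$ solutions with $\beta(z)\ne0$. In each, exactly one $\varphi_j$ vanishes at $z$; this form is non-zero in $36$ cases and zero in $18$. For each of the three forms $\beta=0,\pm u^*$ there are $6$ solutions with $\alpha(z)\ne0$. When a form $\varphi_\chi$ is zero, each pair $(k_\chi,\tau_\chi)$ with $k_\chi=2$ has probability $1/9$. We multiply each count by $64/3^{n+7}$, the measure of one solution, and obtain the table below.

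\[
\begin{array}{c|l|c|c}
\text{line} & \text{IPAD} & \text{weighted count} & \text{measure}\\ \hline
(2) & [3,9];\ [3,3,9]^2\,[3,27]^2 & 36 & 256/2187\\
(7) & [3,27];\ [3,3,27]^2\,[3,81]^2 & 36 & 256/6561\\
(9) & [3,9];\ [3,3,9]\,[3,9,27]\,[3,27]^2 & 18\cdot5/9 & 640/19683\\
(11) & [3,9];\ [3,3,9]\,[3,27]^3 & 6 & 128/6561\\
(12) & [3,9];\ [3,3,9]\,[3,27]^2\,[9,9,9] & 18\cdot3/9 & 128/6561\\
(13) & [3,9];\ [3,3,3,3]\,[3,27]^3 & 6 & 128/6561\\
(14) & [3,9];\ [3,9,27]\,[3,27]^3 & 6\cdot8/9 & 1024/59049
\end{array}
\]

All fourteen measures agree with those of \cite{BBH}.

\begin{thebibliography}{NSW}

\bibitem[AC]{AC} E.~Ahlqvist and M.~Carlson, \emph{Massey products in the \'etale cohomology of number fields}, J. Reine Angew. Math. (2025).

\bibitem[AP]{AP} E.~Ahlqvist and R.~Pink, \emph{Schur $\sigma$-groups of type $(3,3)$ for $p=3$}, arXiv:2602.09889.

\bibitem[BBH]{BBH} N.~Boston, M.~R.~Bush and F.~Hajir, \emph{Heuristics for $p$-class towers of imaginary quadratic fields}, Math. Ann. 368 (2017); numbering as in arXiv:1111.4679.

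\bibitem[BW]{BW} N.~Boston and M.~M.~Wood, \emph{Non-abelian Cohen--Lenstra heuristics over function fields}, Compos. Math. 153 (2017).

\bibitem[CL]{CL} H.~Cohen and H.~W.~Lenstra, Jr., \emph{Heuristics on class groups of number fields}, Lecture Notes in Math. 1068, Springer, 1984.

\bibitem[E]{E} D.~Eisenbud, \emph{The Geometry of Syzygies}, Graduate Texts in Math. 229, Springer, 2005.

\bibitem[KV]{KV} H.~Koch and B.~B.~Venkov, \emph{\"Uber den $p$-Klassenk\"orperturm eines imagin\"ar-quadratischen Zahlk\"orpers}, Ast\'erisque 24--25 (1975).

\bibitem[L]{Luo} Y.~Luo, \emph{On Boston's unramified conjecture for $\mathrm{GL}_2$ and McLeman's $(3,3)$-conjecture}, arXiv:2609.37252.

\bibitem[M]{Ma} D.~C.~Mayer, \emph{Principalization algorithm via class group structure}, J. Th\'eor. Nombres Bordeaux 26 (2014).

\bibitem[NSW]{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of Number Fields}, 2nd ed., Springer, 2008.

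\bibitem[OT]{OT} F.~Oort and J.~Tate, \emph{Group schemes of prime order}, Ann. Sci. \'Ecole Norm. Sup. (4) 3 (1970).

\bibitem[P]{Pi} R.~Pink, \emph{Schur $\sigma$-groups of type $(3,3)$}, arXiv:2505.05580.

\bibitem[ST]{ST} A.~Scholz and O.~Taussky, \emph{Die Hauptideale der kubischen Klassenk\"orper imagin\"ar-quadratischer Zahlk\"orper}, J. Reine Angew. Math. 171 (1934).

\end{thebibliography}

\end{document}
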